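\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\Op}{\mathop{\rm Op}\nolimits}
\newcommand{\sgn}{\mathop{\rm sgn}\nolimits}
\newcommand{\diag}{\mathop{\rm diag}\nolimits}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cK}{\mathcal K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}

\begin{document}

\title{Neutrino Spin (Flavour) Conversion in Inhomogeneous Moving and
Polarized Matter: a Sharp Density-Independent Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An evolution equation for the helicity of an ultrarelativistic neutrino in
inhomogeneous, moving and polarized matter and electromagnetic fields is derived
from the multi-flavour Dirac equation. Its error bound is uniform in the column
density of comoving matter and holds through level crossings. For unpolarized
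matter with a common velocity field the conversion amplitude is bounded by the
variation of the flow along the ray. This bound is sharp, and it excludes
resonant spin-flavour conversion by the transversal currents of such matter.
\end{abstract}

In \cite{DELS,LS} the Bargmann--Michel--Telegdi equation \cite{BMT} was
extended, on the grounds of Lorentz invariance, to a neutrino in an
electromagnetic field and in homogeneous matter with given currents and
polarizations. One consequence is that a current transversal to the neutrino
momentum can reverse the helicity without any magnetic moment \cite{St04}. For
several flavours with mass matrix $M$, energy $E$ and matter potential $f^\mu$,
the corresponding coupling is $M^\dagger f_\perp/2E$ \cite{CFV,SV,KRV,DKR}. Its
resonances have been studied for supernovae and neutron star mergers
\cite{TPF,CV,PRPF}. Resonant $\nu_e^L\to\nu_\mu^R$ conversion in a flow of
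neutrons was proposed in \cite{PS}, and such flows were considered again in
\cite{KS}.

The strongest general statements on the size of the effect concern uniform
matter. There the coupling disappears in the rest frame of the medium
\cite{KRV}, and for one mass eigenstate an exact spin integral of motion is known
\cite{Lob,GST}. Chukhnova and Lobanov \cite{CL} treated flavour mixing in a
quasi-classical equation. They found that the spin-flip probability in a uniform
unpolarized flow is at most $(\gamma_f^2-1)/(\gamma^2-1)$, where
$\gamma>\gamma_f$ are the Lorentz factors of the neutrino and of the flow. We
know of no counterpart for general inhomogeneous flows. Integration of the
coupling bounds the amplitude by $(m/2E)\int\|f_\perp\|dt$, with $m$ the largest
mass, but in compact objects this can exceed unity. Adiabatic arguments fail
where left and right levels cross. In addition, equations written on a straight
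ray omit phases of order $f^2T/E$, which are large on a long path $T$ in dense
matter.

Here we treat inhomogeneous, time-dependent matter directly in the
three-dimensional Dirac equation. The general result is
eqs.(\ref{main})--(\ref{bound}). For unpolarized matter with one velocity field
$\vec v(t,\vec x)$ and no magnetic moments it gives, up to a controlled
remainder,
\begin{equation}
\sqrt{P_{\rm flip}}\le\frac{m}{2E}\int_0^T
\Big|\frac{d}{dt}\,\frac{\vec v_\perp}{1-v_\parallel}\Big|\,dt ,
\label{intro}
\end{equation}
where helicity is referred to the local rest frame of matter. The right-hand side
does not depend on the density, the composition, the mixing or non-standard vector
couplings, and we show that it cannot be lowered for any flow. The method extends
the integral of motion of \cite{Lob,GST} to non-commuting mass and potential
matrices and then quantizes it. The use of quantized matrix projectors with small
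correctors is taken from space-adiabatic theory \cite{PST}. In our case no gap
between the two helicities is needed.

We start from the Dirac--Pauli equation for $N$ flavours. In the chiral
representation $\psi=(\psi_L,\psi_R)$, $\gamma^5=\diag(-1,1)$,
$\vec\Sigma=\diag(\vec\sigma,\vec\sigma)$ and $\vec\alpha=\gamma^5\vec\Sigma$,
and the equation is
\begin{equation}
i\partial_t\psi=H\psi,\qquad
H=\vec\alpha\cdot\hat{\vec p}+\cM+f^0-\vec\alpha\cdot\vec f+\cQ,\qquad
f^\mu=\diag(f_L^\mu,f_R^\mu),
\label{dirac}
\end{equation}
\begin{equation}
\cM=\begin{pmatrix}0&M\\ M^\dagger&0\end{pmatrix},\qquad
\cQ=-\begin{pmatrix}0&\mu\,\vec\sigma\cdot(\vec B-i\vec\cE)\\
\mu^\dagger\vec\sigma\cdot(\vec B+i\vec\cE)&0\end{pmatrix}.
\end{equation}
Here $f^\mu_{L,R}(t,\vec x)$ are Hermitian flavour matrices, $\vec B$ and
$\vec\cE$ are the magnetic and electric fields, $\mu$ is the complex matrix of
dipole moments, and $m=\|M\|$. Dirac neutrinos with standard interactions have
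$f_R=0$. Majorana neutrinos have $M=M^T$, $\mu=-\mu^T$ and $f_R=-f_L^T$, and for
them a helicity flip is a $\nu\to\bar\nu$ transition. We split the potential as
\begin{equation}
f^\mu=V\,(1,\vec v)+g^\mu,\qquad V=\diag(V_L,V_R),
\label{split}
\end{equation}
where $V_{L,R}(t,\vec x)$ are Hermitian flavour matrices and $\vec v(t,\vec x)$
is a real vector field. Any such splitting is allowed. The natural one takes for
$\vec v$ the bulk velocity and leaves relative currents and polarizations in
$g^\mu$.

The neutrino is a normalized Schwartz wave packet $\psi_0$ located near
$\vec x=0$, with momentum near $E\vec n$, $\vec n=(0,0,1)$. We follow it for
$0\le t\le T$ and call the line $\vec x=\vec nt$ the ray. For any vector we write
$X_\perp=X_1-iX_2$ and $X^-=X^0-X_3$, and we put
\begin{equation}
w=\frac{v_\perp}{1-v_3},\qquad
J=\diag(J_L,J_R)=f_\perp-wf^-=g_\perp-wg^- .
\label{wJ}
\end{equation}
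All fields are smooth with bounded derivatives. Let $\ell$ be their scale of
variation. By $\|F\|_*$ we denote the largest of the quantities
$\ell^{|j|}\sup\|\partial^jF\|$, taken over space-time derivatives up to a fixed,
sufficiently high order. We define
\begin{equation}
\begin{gathered}
\varepsilon=\frac mE,\qquad
\delta=\frac{\|V\|_*+\|g\|_*+\|\cQ\|_*}{E},\\
\rho=\frac{\|\,|\vec x|\psi_0\|}{\ell}
+\frac{\|\,|\hat{\vec p}-E\vec n|\psi_0\|}{E}+\|(\alpha_3-1)\psi_0\|,\\
\eta=(1+T/\ell)^2(\varepsilon+\delta+\rho),\qquad
\kappa=\varepsilon\,(1+\ell\|g\|_*)+\ell\|\cQ\|_* .
\end{gathered}
\label{par}
\end{equation}
Our assumptions are that the momenta in $\psi_0$ lie in the cube
$|p_j-En_j|\le rE/4$ and that
\begin{equation}
\|\vec v\|_*\le C_v,\qquad |v_3|\le v_*<1,\qquad \eta\le\eta_0 .
\label{hyp}
\end{equation}
The small positive numbers $r$ and $\eta_0$, and the constants denoted by $C$ or
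implied in $O(\cdot)$, depend only on $N$, $C_v$ and $v_*$. Thus masses and
potentials are small compared with the energy. No restriction is placed on the
phases $VT$ and $m^2T/E$ or on their ratio.

During the derivation we measure lengths and times in units of $\ell$, and
energies in units of $E$. With $h=1/E\ell$ and $\hat{\vec p}=-ih\nabla$,
eq.(\ref{dirac}) becomes $D\psi=0$, where $D=i\partial_t-H/h$. The uncertainty
relation gives $h\le\rho^2$. Hence $h\le\eta$ and $T\le h^{-1/4}$.

Let us first construct the quantity that is conserved in a uniform flow. For fixed
$\vec p$, $\vec v$ and $V$ consider the Hermitian matrices
\begin{equation}
\begin{gathered}
H_0=\vec\alpha\cdot\vec p+\cM+V(1-\vec\alpha\cdot\vec v),\\
\Lambda=\vec\Sigma\cdot\vec p-\tfrac12\{\vec\Sigma\cdot\vec v,H_0\}
=(\vec\Sigma-\gamma^5\vec v)\cdot(\vec p-V\vec v)-(\vec\Sigma\cdot\vec v)\cM .
\end{gathered}
\end{equation}
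The matrix $X=\vec\alpha\cdot(\vec v\times\vec p)$ commutes with $V$ and
anticommutes with $\cM$, $\vec\alpha\cdot\vec p$ and $\vec\alpha\cdot\vec v$. We
have
\[
[\vec\Sigma\cdot\vec p,H_0]=2iVX,\qquad
[\vec\Sigma\cdot\vec v,H_0]=2iX,\qquad \{X,H_0\}=2VX ,
\]
and therefore, for arbitrary $M$ and $V$,
\begin{equation}
[\Lambda,H_0]=2iVX-i\{X,H_0\}=0 .
\label{cons}
\end{equation}
On an eigenvector of $H_0$ with energy $p^0$, the matrix $\Lambda$ acts as
$\vec\Sigma\cdot(\vec p-p^0\vec v)+iX=\frac12\gamma^5[\gamma^\mu
p_\mu,\gamma^\nu U_\nu]$, with $U=(1,\vec v)$. For $|\vec v|<1$ this is a
multiple of the helicity in the rest frame of matter.

At $M=0$, $V=0$ we have
$\gamma^5\Lambda H_0=p^2-(\vec v\cdot\vec p)\,\vec\alpha\cdot\vec p$. If $r$ is
small, this matrix is at least $(1-v_*)/2$ in the cube $|p_j-n_j|\le2r$. For
small $M$ and $V$ the Hermitian matrix $\Lambda H_0$ is therefore invertible in
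the cube, and
\begin{equation}
\Gamma=\sgn(\Lambda H_0)
\end{equation}
satisfies $\Gamma^2=1$ and $[\Gamma,H_0]=0$. It is given by integrals of the
resolvent of $\Lambda H_0$ over fixed contours. So it is a smooth function of
$(\vec p,\vec v,V,M)$ with uniformly bounded derivatives, \emph{whether or not
the levels of $H_0$ cross}. At $M=0$ the matrix $\Lambda H_0$ commutes with
$\gamma^5$, and $\gamma^5\Lambda H_0$ is positive. Hence $\Gamma=\gamma^5$ at
$M=0$ for all small $V$, and $\Gamma-\gamma^5=O(\varepsilon)$ together with its
derivatives in $\vec p$, $\vec v$ and $V$.

We shall need the term $\Gamma_1$ of $\Gamma$ that is linear in $M$, at $V=0$ and
$\vec p=\vec n$. With $S=1-v_3\alpha_3$ and $\Sigma_T=v_1\Sigma_1+v_2\Sigma_2$,
\[
\Lambda H_0=\gamma^5S+\Sigma_3\cM-\Sigma_T\cM\alpha_3+O(\varepsilon^2).
\]
The relation $\Gamma^2=1$ gives $\{\Gamma_1,\gamma^5\}=0$, and then
$[\Gamma,\Lambda H_0]=0$ gives
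$\{\Gamma_1,S\}=2(\Sigma_3\cM-\Sigma_T\cM\alpha_3)$. This equation has a unique
solution, because $S>0$. Since $\Sigma_3\cM$ anticommutes with $\alpha_3$ and
$\Sigma_T\cM$ commutes with it, the solution is
\begin{equation}
\Gamma_1=\Sigma_3\cM-\Sigma_T\cM\,\alpha_3S^{-1}.
\label{G1}
\end{equation}

To pass to inhomogeneous matter we use the Weyl quantization $\Op$ of matrix
functions of $(\vec x,\vec p)$. Such a function has \emph{size} $A$ if it and its
derivatives, up to a sufficiently high fixed order, are $O(A)$. Two standard facts
are required \cite[Ch.~4]{Zw}. If $a$ has size $A$, then $\|\Op a\|=O(A)$. If
also $b$ has size $B$, then
\begin{equation}
\Op a\,\Op b=\Op\Big(ab+\frac h{2i}
(\partial_pa\cdot\partial_xb-\partial_xa\cdot\partial_pb)+\dots\Big).
\label{moyal}
\end{equation}
The term of order $h^k$ is bilinear in the $k$-th derivatives of $a$ and $b$, and
the remainder after $k$ terms has norm $O(h^kAB)$. If one factor is linear in
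$(\vec x,\vec p)$, the two terms displayed are exact.

Let $\chi(\vec p)$ be a smooth cutoff that equals one for $|p_j-n_j|\le r$ and is
supported in $|p_j-n_j|\le2r$. We insert the local values of $\vec v$ and $V$ in
$\Gamma$ and set
\begin{equation}
\Delta=\chi\,(\Gamma-\gamma^5),\qquad
\Pi(t)=\tfrac12(1+\gamma^5+\Op\Delta),\qquad \cA(t)=\|\Pi(t)\psi(t)\| .
\label{Pi}
\end{equation}
We call $\cA^2$ the probability of positive comoving helicity. Its relation to
laboratory helicity and to chirality is given below. The function $\Delta$ and
its time derivatives have size $\varepsilon$. By Taylor's theorem, at
$\vec p=\vec n$ we have $\Delta=\Gamma_1+O(\varepsilon(\varepsilon+\delta))$, and
the same holds for the first space-time derivatives.

Let us now show that the packet stays near the ray. Write
$H=\vec\alpha\cdot\hat{\vec p}+\cM+W(t,\vec x)$, where $W$ has size $\delta$.
Unitarity and the Duhamel formula give, for any $\varphi(t)$,
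\begin{equation}
\big|\,\|\varphi(t)\|-\|\varphi(0)\|\,\big|\le\int_0^t\|D\varphi\|\,dt' .
\label{duh}
\end{equation}
We apply this to $(\hat p_j-n_j)\psi$ and $(H-1)\psi$, using
$[D,\hat p_j]=-i\partial_jW$ and $[D,H]=i\partial_tW$. Since
$H-\alpha_3=\vec\alpha\cdot(\hat{\vec p}-\vec n)+\cM+W$, we obtain
\begin{equation}
\|(\hat p_j-n_j)\psi\|+\|(\alpha_3-1)\psi\|\le C\eta_1,\qquad
\eta_1=\eta/(1+T).
\label{loc1}
\end{equation}
It follows that, for any matrix $Y$ depending on $t$ only,
\begin{equation}
D(hY\psi)=\big(ih\dot Y-[\alpha_3,Y]\big)\psi+O(\|Y\|\eta_1).
\label{corr}
\end{equation}
Next, $[D,x_j-n_jt]=i(\alpha_j-n_j)$. For $j=3$ its action on $\psi$ is
$O(\eta_1)$. For $j=1,2$ it is cancelled, up to $O(\eta_1)$, by
eq.(\ref{corr}) with $Y=i\alpha_3\alpha_j/2$. Thus eq.(\ref{duh}) yields
\begin{equation}
\|(x_j-n_jt)\psi\|\le C\eta .
\label{loc2}
\end{equation}

The momenta outside the cube require the stronger estimate
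\begin{equation}
\|(1-\chi(\hat{\vec p}))\psi\|\le Ch^2 .
\label{tail}
\end{equation}
To prove it, let $q=\pm(\hat p_j-n_j)$ and $c_0=\max_j\sup\|\partial_jW\|$. For
small $\eta_0$ we have $c_0T\le r/2$. Take six smooth steps
$\theta_1,\dots,\theta_6$ that rise from 0 to 1 on successive disjoint closed
subintervals of $(r/4,r/2)$, with $\theta_i'=s_i^2$ and $s_i$ smooth. Put
$\theta_0=1$, evaluate all these functions at $q-c_0t$, and let
$u_i=\langle\psi,\theta_i\psi\rangle$. By eq.(\ref{moyal}),
\[
\dot u_i=-\langle s_i\psi,(c_0\pm\partial_jW)s_i\psi\rangle
+h\langle\psi,\Op(b_i)\psi\rangle+O(h^6),
\]
where $b_i$ has size one and vanishes outside the support of $s_i$. The first
term is not positive. Since $\theta_{i-1}=1$ near that support,
eq.(\ref{moyal}) also gives
$\Op b_i=\theta_{i-1}\Op(b_i)\theta_{i-1}+O(h^6)$. Therefore
$\dot u_i\le Chu_{i-1}+Ch^6$, with $u_0=1$ and $u_i(0)=0$ for $i\ge1$. As
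$hT\le h^{3/4}$, six integrations give $u_6\le Ch^4$. Finally $\theta_6=1$ for
$q\ge r$, and summation over $j$ and the two signs proves eq.(\ref{tail}).

These estimates allow us to replace operators by their values on the ray. Let
$z(t,\vec x,\vec p)$ and $\partial_tz$ have size $A$, and put
$Z(t)=z(t,\vec nt,\vec n)$. By Taylor's formula, $z-Z$ is a sum of the six
functions $x_j-n_jt$ and $p_j-n_j$, each multiplied by a function of size $A$.
Eqs.(\ref{moyal}), (\ref{loc1}) and (\ref{loc2}) then give
\begin{equation}
\Op(z)\psi=ZP\psi+O(A\eta),\qquad P=\tfrac12(1+\alpha_3).
\label{freeze}
\end{equation}
The part of $ZP$ that leads to negative energies is removed by eq.(\ref{corr}).
Indeed, the matrix $Y=-\frac12(1-P)ZP$ satisfies $[\alpha_3,Y]=(1-P)ZP$, so that
\begin{equation}
\Op(z)\psi+D(hY\psi)=PZP\psi+O(A\eta),\qquad \|hY\|=O(A\eta).
\label{rule}
\end{equation}

We can now calculate $[D,\Pi]$. Eq.(\ref{moyal}) gives
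\[
[\vec\alpha\cdot\hat{\vec p},\Op\Delta]
=\Op\Big([\vec\alpha\cdot\vec p,\Delta]
-\frac{ih}2\{\alpha_j,\partial_j\Delta\}\Big),\qquad
[W,\Op\Delta]=\Op[W,\Delta]+O(h\varepsilon\delta),
\]
with summation over $j$. Owing to $[H_0,\Gamma]=0$, we have
$[H_0,\gamma^5+\Delta]=(1-\chi)[\cM,\gamma^5]$. This identity removes all terms
that contain $V/h$, to every order in $V$ and $M$. With
$G=g^0-\vec\alpha\cdot\vec g$, what remains is
\begin{equation}
[D,\Pi]=\Op z-\frac1{2h}(1-\chi(\hat{\vec p}))[\cM,\gamma^5]
+O(\varepsilon\delta),
\label{comm}
\end{equation}
\begin{equation}
2z=i\partial_t\Delta+\frac i2\{\alpha_j,\partial_j\Delta\}
-\frac1h[G,\Delta]-\frac1h[\cQ,\gamma^5+\Delta].
\label{z}
\end{equation}
The functions $z$ and $\partial_tz$ have size $\kappa$. By eq.(\ref{tail}), the
second term of eq.(\ref{comm}) acts on $\psi$ as $O(\varepsilon h)$.

It remains to find $PZP$. At the cost of $O(\kappa\eta)$ we replace $\Delta$ by
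$\Gamma_1$ in the first three terms of eq.(\ref{z}) and omit it in the last one.
The resulting matrix is anti-Hermitian and changes chirality. Denote the spin
states $L\!\downarrow$, $R\!\uparrow$, $L\!\uparrow$, $R\!\downarrow$ by
$a,b,c,d$. The range of $P$ is spanned by $a$ and $b$, so only the $ba$ block is
needed. The relevant blocks are
\[
\begin{gathered}
(\Gamma_1)_{ba}=-wM^\dagger,\qquad
(\Gamma_1)_{bc}=-(\Gamma_1)_{da}=M^\dagger,\qquad
\cQ_{ba}=-\mu^\dagger(\vec B+\vec\cE\times\vec n)_\perp,\\
G_{aa}=g_L^-,\qquad G_{ca}=g_{L\perp},\qquad
G_{bb}=g_R^-,\qquad G_{bd}=-g_{R\perp}.
\end{gathered}
\]
By eq.(\ref{G1}), $\partial_j\Gamma_1$ commutes with $\alpha_3$. Hence the terms
of eq.(\ref{z}) with $j=1,2$ vanish between the projectors $P$. The other
derivatives combine into $-i\dot wM^\dagger$, where
$\dot w=(\partial_t+\partial_3)w$ is the derivative along the ray. The
commutators give $[G,\Gamma_1]_{ba}=J_RM^\dagger-M^\dagger J_L$ and
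$[\cQ,\gamma^5]_{ba}=-2\cQ_{ba}$.

We set $\varphi=(\Pi+hY)\psi$, use eqs.(\ref{rule}) and (\ref{duh}), and restore
the units. This proves the main result.

\medskip
\noindent\emph{Under the assumptions (\ref{hyp}), the positive-helicity part of
the solution of eq.(\ref{dirac}) is $\Pi\psi=\varphi+O(\kappa\eta)$, where}
\begin{equation}
(i\partial_t-H)\varphi=\cK(t)\psi+O(\kappa\eta/\ell),\qquad
\cK=|R\!\uparrow\rangle K\langle L\!\downarrow|
-|L\!\downarrow\rangle K^\dagger\langle R\!\uparrow| ,
\label{main}
\end{equation}
\emph{and the flavour matrix $K$, evaluated on the ray, is}
\begin{equation}
K=-\frac{i\dot w}{2E}M^\dagger+\frac{M^\dagger J_L-J_RM^\dagger}{2E}
-\mu^\dagger(\vec B+\vec\cE\times\vec n)_\perp .
\label{K}
\end{equation}
\emph{Consequently}
\begin{equation}
|\cA(T)-\cA(0)|\le\int_0^T\|K\|\,dt+C\kappa\eta\,(1+T/\ell).
\label{bound}
\end{equation}

The comoving potential $V$ enters neither $K$ nor $\kappa$. It appears in the
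bound only through the small ratio $V/E$ in $\eta$. For one flavour with $f_R=0$,
the choice $\vec v=0$ gives
$K=f_\perp/2\gamma-\mu(\vec B+\vec\cE\times\vec n)_\perp$. This is the
ultrarelativistic helicity-flip element of the equation of \cite{DELS}. Other
choices of $\vec v$ trade the transversal current for a derivative of the
velocity.

The quantity $\cA$ is close to the more familiar observables. Let $\cA_{\rm lab}$
be defined by eq.(\ref{Pi}) with $\vec v=0$ and $V=0$ in $\Gamma$. On free
positive-energy waves with momenta where $\chi=1$, the corresponding $\Pi$ is the
usual projector on positive helicity. Eqs.(\ref{G1}) and (\ref{freeze}) give, at
every time,
\begin{equation}
|\cA_{\rm lab}-\cA|\le\frac{m}{2E}|w|+O(\varepsilon\eta),\qquad
\big|\,\|\psi_R\|-\cA\big|\le\frac m{2E}\sqrt{1+|w|^2}+O(\varepsilon\eta).
\label{lab}
\end{equation}

Let us apply the result to matter composed of fermions $s$ with currents
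$j_s^\mu=n_s(1,\vec v_s)$ and polarization four-vectors $\lambda_s^\mu$, defined
as in \cite{DELS}. The potential is
$f_L^\mu=\sqrt2G_F\sum_s(C_s^Vj_s^\mu-C_s^A\lambda_s^\mu)$, where the flavour
matrices $C_s^{V,A}$ contain the standard and any non-standard couplings. With
$w_s=v_{s\perp}/(1-v_{s3})$, eq.(\ref{wJ}) becomes
\begin{equation}
J_L=\sqrt2G_F\sum_s\Big[C_s^Vn_s(1-v_{s3})(w_s-w)
-C_s^A(\lambda_{s\perp}-w\lambda_s^-)\Big].
\end{equation}
So the terms of $K$ that grow with the density come only from relative motion and
from polarization. If the matter is unpolarized and all $\vec v_s=\vec v$, we can
take $g=0$. Without dipole couplings we then have $\kappa=\varepsilon$, and
\begin{equation}
|\cA(T)-\cA(0)|\le\frac m{2E}\Big[\int_0^T|\dot w|\,dt+C\eta\,(1+T/\ell)\Big].
\label{fluid}
\end{equation}
This is the precise form of eq.(\ref{intro}). For laboratory helicity one adds
$|w(0)|+|w(T)|$ in the bracket. The leading term is Lorentz invariant. Indeed,
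with $k=E(1,\vec n)$ and $y^\mu=U^\mu/(k\cdot U)$, the component $y^-$ is
constant and $y_\perp=w/E$. The term therefore equals
$\frac m2\int\sqrt{-dy^\mu dy_\mu}$.

Eq.(\ref{fluid}) holds for Dirac and Majorana neutrinos and for any number of
level crossings. Tuning or modulating the density and the composition cannot
raise the probability above the order $m^2/E^2$. For uniform matter this is true
for all times, since $\Gamma$ is then exactly conserved and levels with opposite
$\Gamma$ cross without mixing. In particular, the transversal current of a neutron
flow alone cannot give a density-tuned $\nu_e^L\to\nu_\mu^R$ resonance of the kind
considered in \cite{PS}. A truncation to two flavour states misses this because it
breaks the symmetry (\ref{cons}). For constant $\vec v$, the leading term of the
laboratory bound is $P_{\rm flip}\le(m/E)^2|w|^2$. The maximum of $|w|^2$ over
directions is $\gamma_f^2-1$, so the result of \cite{CL} is recovered for
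$\gamma\gg1$, now with an arbitrary density profile.

Let us show that eq.(\ref{fluid}) is sharp. Take one flavour with $M=m>0$. This
also covers the heaviest of $N$ mass eigenstates in a flavour-blind potential. In
this argument $T/\ell$, $\ell\|V\|_*$ and $\ell\|g\|_*$ are kept bounded, the
constants may depend on them, and $\kappa\le1$. We return to the scaled units.
Choose for $\psi_0$ a scalar packet times a constant unit spinor proportional to
$(1-\Gamma)|a\rangle$, with $\Gamma$ taken at the beginning of the ray. Then
$\cA(0)=O(\varepsilon\eta)$ by eq.(\ref{freeze}), and $\|\psi_R\|=O(\kappa)$ at
all times by eqs.(\ref{bound}) and (\ref{lab}). Consider the operator
\[
R=\tfrac12\chi(\hat{\vec p})\,\gamma^0
\big[(\Sigma_1+i\Sigma_2)\hat p_3-\Sigma_3(\hat p_1+i\hat p_2)\big],
\qquad \gamma^0=\cM/m .
\]
The bracket is a component of $\vec\Sigma$ orthogonal to $\vec p$, so $R$
commutes with $\vec\alpha\cdot\hat{\vec p}+\cM$. Therefore $[D,R]=-[W/h,R]$, and
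$W/h$ now has size one. At $\vec p=\vec n$ we have
$R=|b\rangle\langle a|+|c\rangle\langle d|$. Eqs.(\ref{moyal}) and (\ref{rule})
provide a vector $\xi=R\psi+O(\eta)$ with
\[
D\xi=\Omega\,\xi+O(\eta+\kappa),\qquad \|\xi\|=1+O(\eta+\kappa),\qquad
\cK\psi=K\xi+O\big(\kappa(\eta+\kappa)\big),
\]
where $\Omega=(f_L^--f_R^-)/h$ on the ray. Let $i\dot F+\Omega F=K$ and $F(0)=0$.
Then $D(\varphi-F\xi)=O(\kappa(\eta+\kappa))$, and eq.(\ref{duh}) gives, in the
original units,
\begin{equation}
\cA(T)=\Big|\int_0^TKe^{-i\Phi}dt\Big|+O\big(\kappa(\eta+\kappa)\big),\qquad
\Phi(t)=\int_0^t(f_L^--f_R^-)\,dt' .
\label{amp}
\end{equation}

Now fix any flow and put $g=0$, $\cQ=0$ and $V_R=0$. The density changes $\Phi$
but not $K$. Since $\dot w$ is continuous, a step function $\Phi$ can bring
$|\int\dot we^{-i\Phi}dt|$ arbitrarily close to $\int|\dot w|dt$. Adding
multiples of $2\pi$ makes its steps increasing. We approximate it in the mean by
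a smooth function with $\dot\Phi>0$, which is produced by the positive potential
$V_L=\dot\Phi/(1-v_3)$. Decreasing steps do the same for a negative potential.
With this profile fixed, we let $\varepsilon,\rho\to0$ in eq.(\ref{amp}).
Together with eq.(\ref{fluid}) this gives, \emph{for every flow},
\begin{equation}
\sup_{\rm density\ profiles}\ \lim_{\varepsilon,\rho\to0}\ \frac{2E}m\,\cA(T)
=\int_0^T|\dot w|\,dt .
\label{sharp}
\end{equation}

The assumption of a common velocity cannot be dropped. Take $\vec v=0$, $f_R=0$
and $\cQ=0$ in eq.(\ref{amp}). Suppose that $f_L^-$ has exactly one zero on the
ray, which is simple and interior, and that $f_{L\perp}\ne0$ there. This can
happen for counterstreaming or polarized components. If $f_L^\mu$ is multiplied by
a large factor, the method of stationary phase gives for the modulus of the
integral the usual Landau--Zener value
$(m/2E)|f_{L\perp}|(2\pi/|\dot f_L^-|)^{1/2}$. It grows as the square root of
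that factor.

Consider finally some particular flows. At a given point and in the local rest
frame of matter,
\begin{equation}
\dot w=\big(\vec a+\hat\sigma\vec n+\vec\omega\times\vec n\big)_\perp ,
\end{equation}
where $\vec a=\partial_t\vec v$ is the acceleration, $\hat\sigma$ is the shear
tensor and $\vec\omega=\frac12\nabla\times\vec v$. Isotropic expansion drops out.
The first term is even in $\vec n$ and the others are odd. Also, a matrix with
every vector as an eigenvector is a multiple of unity. Hence $\dot w$ vanishes for
all directions exactly when $\vec a$, $\hat\sigma$ and $\vec\omega$ all vanish. An
example is homologous expansion, $\vec v=(\vec x-\vec x_0)/(t-t_0)$. There $w$ is
constant on every ray, and the leading term of eq.(\ref{fluid}) is zero although
the transversal current varies.

For rigid rotation with angular velocity $\vec\omega$, the component $v_3$ is
constant on the ray, and the leading term is
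\begin{equation}
\frac m{2E}\,\frac{|\vec\omega\times\vec n|\,T}{1-v_3}.
\label{rot}
\end{equation}
Take $m=0.1$~eV, $E=10$~MeV, $\omega=10^3\,{\rm s}^{-1}$, $T=20$~km and
$|\vec v|\simeq0.07$, values similar to those used for an accretion torus in
\cite{PS}. At a neutron density of $10^{37}\,{\rm cm}^{-3}$ the integrated
coupling $(m/2E)\int|f_\perp|dt$ is about 20 and gives no restriction.
Eq.(\ref{rot}) limits the amplitude to $4\times10^{-10}$ at this and other
densities. The potential here is below $10^{-7}E$, although we have not evaluated
the constant $C$ of the remainder.

These results concern ultrarelativistic neutrinos in a prescribed mean field in
flat space-time. They do not cover collisions or the limit $v_3\to1$. Within this
setting, a resonant enhancement of spin or spin-flavour conversion requires
polarization, a dipole coupling, or relative motion of the components of the
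medium, such as a background neutrino flux streaming through matter.

\begin{thebibliography}{99}

\bibitem{DELS} M.Dvornikov, A.Egorov, A.Lobanov, A.Studenikin, hep-ph/0103015.

\bibitem{LS} A.Lobanov, A.Studenikin, Phys.Lett. B515 (2001) 94, hep-ph/0106101.

\bibitem{BMT} V.Bargmann, L.Michel, V.Telegdi, Phys.Rev.Lett. 2 (1959) 435.

\bibitem{St04} A.Studenikin, Phys.Atom.Nucl. 67 (2004) 993.

\bibitem{CFV} V.Cirigliano, G.Fuller, A.Vlasenko, Phys.Lett. B747 (2015) 27,
arXiv:1406.5558.

\bibitem{SV} J.Serreau, C.Volpe, Phys.Rev. D90 (2014) 125040.

\bibitem{KRV} A.Kartavtsev, G.Raffelt, H.Vogel, Phys.Rev. D91 (2015) 125020,
arXiv:1504.03230.

\bibitem{DKR} A.Dobrynina, A.Kartavtsev, G.Raffelt, Phys.Rev. D93 (2016) 125030,
arXiv:1605.04512.

\bibitem{TPF} J.Tian, A.Patwardhan, G.Fuller, Phys.Rev. D95 (2017) 063004,
arXiv:1610.08586.

\bibitem{CV} A.Chatelain, C.Volpe, Phys.Rev. D95 (2017) 043005.

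\bibitem{PRPF} H.Purcell, S.Richers, A.Patwardhan, F.Foucart, arXiv:2404.08159.

\bibitem{PS} P.Pustoshny, A.Studenikin, Phys.Rev. D98 (2018) 113009,
arXiv:1808.00302.

\bibitem{KS} I.Kozlovskaya, A.Studenikin, arXiv:2606.26018.

\bibitem{Lob} A.Lobanov, Phys.Lett. B619 (2005) 136.

\bibitem{GST} A.Grigoriev, A.Studenikin, A.Ternov, arXiv:2111.10449.

\bibitem{CL} A.Chukhnova, A.Lobanov, arXiv:1808.07926; see also Phys.Rev. D101
(2020) 013003, arXiv:1906.09351.

\bibitem{PST} G.Panati, H.Spohn, S.Teufel, Adv.Theor.Math.Phys. 7 (2003) 145.

\bibitem{Zw} M.Zworski, Semiclassical Analysis, American Mathematical Society,
Providence, 2012.

\end{thebibliography}
\end{document}
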